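\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mlem}[theorem]{Main Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\title{The lifting problem and triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E05, 28A51}

\begin{document}

\begin{abstract}
We give a short elementary proof of Shelah's theorem that a c.c.c.\
quotient of a $\sigma$-algebra of sets by a $\sigma$-ideal of the full
power set need not have a lifting. The example is made from finite
triangle-free graphs on $\omega_3$, and it can be placed on any cardinal
$\mu\ge 2^{\aleph_0}$ with $2^\mu\ge\aleph_3$.
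\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note gives a new proof, in ZFC, of the following result of Shelah
\cite{Sh}.

\begin{theorem}\label{main}
For $\mu=(2^{\aleph_0})^{++}$ one can find a $\sigma$-ideal $I$ of
$\mathcal P(\mu)$ and a $\sigma$-algebra $\B$ with
$I\subseteq\B\subseteq\mathcal P(\mu)$ whose quotient $\B/I$ is c.c.c.\
and admits no lifting.
\end{theorem}

Shelah's theorem settled a question of Fremlin \cite{Fr}, and with it the
topologization problem for category bases. His proof, the only earlier one
known to us, builds a c.c.c.\ Boolean algebra by a transfinite
diagonalization from a J\'onsson algebra, analyses it along an
$\omega_1$-chain of closures, and represents its completion as a quotient.
Here $I$ and $\B$ are written down directly. The points are graphs, and
any given triangle occurs only on a set in $I$. A lifting would single
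out, for each pair of vertices, countably many vertices. We find a triangle
that is not covered by the set attached to any one of its edges, and then a
graph lying in the lifts of all three edges.

The use of $\aleph_3$ vertices is natural: by Mokobodzki's theorem (see
\cite{Fr} and \cite[\S0]{Sh}), under CH every c.c.c.\ quotient $\B/I$ of
cardinality at most $\aleph_2$ has a lifting.

In Section~2 we recover Shelah's improved value $\mu=\aleph_2^{\aleph_0}$
and go slightly further. The sources of the ideas used are listed in
Remark~\ref{credit}.

\medskip
\noindent\textbf{Notation:}\quad
A \emph{lifting} is a Boolean homomorphism $g:\B/I\to\B$ choosing a member
of each class; we write $g(X)$ for $g(X/I)$. Finite sets count as
countable.

A graph $p$ has a vertex set $V(p)$ and an edge set
$E(p)\subseteq[V(p)]^2$; it is a graph \emph{in} $\lambda$ if
$V(p)\subseteq\lambda$. The complete graph on $s$ is $K_s$, and $p\rest A$
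is the graph induced by $p$ on $V(p)\cap A$. We say that $q$
\emph{extends} $p$, written $p\le q$, if $q\rest V(p)=p$. Graphs $p,q$ are
\emph{compatible} if they induce the same graph on $V(p)\cap V(q)$. In that
case $p\cup q$ (the union of the vertex sets and of the edge sets) extends
both, and
\begin{enumerate}
\item[$(*)$] every triangle of $p\cup q$ is a triangle of $p$ or of $q$,
\end{enumerate}
because no edge joins $V(p)\setminus V(q)$ to $V(q)\setminus V(p)$.

\section{Proof of Theorem \ref{main}}

\begin{mlem}\label{ml}
Let $\lambda,\mu$ be infinite cardinals such that
\begin{enumerate}
\item[(a)] there are graphs $G_\xi$ $(\xi<\mu)$ such that every countable
graph in $\lambda$ is extended by some $G_\xi$;
\item[(b)] for any countable sets $A_e\subseteq\lambda$
$(e\in[\lambda]^2)$ there is $t\in[\lambda]^3$ such that
$t\not\subseteq A_e$ for all $e\in[t]^2$.
\end{enumerate}
Then the conclusion of Theorem \ref{main} holds for $\mu$.
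\end{mlem}

\begin{proof}
Let $P$ be the set of finite triangle-free graphs in $\lambda$. For any
finite graph $p$ in $\lambda$ and any $D\subseteq P$ put
\[
Y_p=\{\xi<\mu:p\le G_\xi\},\qquad
Y_D=\bigcup_{p\in D}Y_p,\qquad V(D)=\bigcup_{p\in D}V(p).
\]
If $p,q$ are incompatible, then $Y_p\cap Y_q=\emptyset$. Let $\D$ consist
of the countable sets $D\subseteq P$ such that every member of $P$ is
compatible with some member of $D$. Define
\begin{align*}
I&=\Bigl\{Z\subseteq\mu: Z\cap\bigcap_{n<\omega}Y_{D_n}=\emptyset
   \text{ for some }D_0,D_1,\ldots\in\D\Bigr\},\\
\B&=\{X\subseteq\mu: X\mathbin{\triangle}Y_D\in I
   \text{ for some countable }D\subseteq P\}.
\end{align*}
Thus $I$ is the $\sigma$-ideal of $\mathcal P(\mu)$ generated by the sets
$\mu\setminus Y_D$ for $D\in\D$. Taking $D=\emptyset$ in the second line
gives $I\subseteq\B$.

\begin{claim}\label{generic}
Let $r$ be a finite graph in $\lambda$ and let $D_n\in\D$ for $n<\omega$.
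If no triangle of $r$ is contained in any one of the sets $V(D_n)$, then
$Y_r\cap\bigcap_nY_{D_n}\ne\emptyset$. In particular, $Y_p\notin I$ for
all $p\in P$.
\end{claim}

\noindent\emph{Proof of the claim:}\quad
We choose finite graphs $r=r_0\le r_1\le\cdots$ in $\lambda$, all with the
same triangles. Given $r_n$, the hypothesis shows that
$r_n\rest V(D_n)\in P$, so this graph is compatible with some
$p_n\in D_n$. Since $V(p_n)\subseteq V(D_n)$, the whole of $r_n$ is
compatible with $p_n$. Put $r_{n+1}=r_n\cup p_n$; by $(*)$ this adds no
triangle. The countable graph $\bigcup_nr_n$ extends $r$ and every $p_n$.
By (a) some $G_\xi$ extends it, and this $\xi$ is as required.

\begin{claim}\label{ccc}
$\B$ is a $\sigma$-algebra and $\B/I$ satisfies the c.c.c.
\end{claim}

\noindent\emph{Proof of the claim:}\quad
Every sequence $\langle p_i:i<\omega_1\rangle$ in $P$ has two compatible
terms. Indeed, uncountably many of the $V(p_i)$ form a $\Delta$-system,
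and there are only finitely many graphs on its root.

By its definition $\B$ is closed under countable unions. For complements,
let $D\subseteq P$ be countable. Among the members of $P$ incompatible
with all members of $D$, choose a maximal pairwise incompatible set $D'$.
Then $D'$ is countable, $D\cup D'\in\D$ by maximality, and
$Y_D\cap Y_{D'}=\emptyset$. Hence
\[
(\mu\setminus Y_D)\mathbin{\triangle}Y_{D'}=\mu\setminus Y_{D\cup D'}\in I.
\]

Now let $X_i\in\B\setminus I$ for $i<\omega_1$. By the definition of $\B$
there are $p_i\in P$ with $Y_{p_i}\setminus X_i\in I$. Take $i\ne j$ with
$p_i,p_j$ compatible. Then $q=p_i\cup p_j$ belongs to $P$ by $(*)$, and
$Y_q\setminus(X_i\cap X_j)\in I$. As $Y_q\notin I$ by
Claim~\ref{generic}, we get $X_i\cap X_j\notin I$.

\begin{claim}\label{nolift}
$\B/I$ has no lifting.
\end{claim}

\noindent\emph{Proof of the claim:}\quad
For $e\in[\lambda]^2$ let $X_e=Y_{K_e}\in\B$. For every $t\in[\lambda]^3$
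we have
\begin{equation}\label{null}
\bigcap_{e\in[t]^2}X_e=Y_{K_t}\in I.
\end{equation}
To see this, let $D$ be the set of the seven triangle-free graphs with
vertex set $t$. Each $p\in P$ is compatible with
$(t,E(p)\cap[t]^2)\in D$, so $D\in\D$; and $Y_{K_t}\cap Y_D=\emptyset$.

Suppose $g$ is a lifting. For each $e\in[\lambda]^2$ we have
$X_e\setminus g(X_e)\in I$, so there are $D_{e,n}\in\D$ $(n<\omega)$ with
\begin{equation}\label{into}
X_e\cap\bigcap_{n<\omega}Y_{D_{e,n}}\subseteq g(X_e).
\end{equation}
Let $t$ be given by (b) for the countable sets
$A_e=\bigcup_nV(D_{e,n})$. Then Claim~\ref{generic} applies to $r=K_t$ and
the countably many sets $D_{e,n}$ with $e\in[t]^2$, $n<\omega$. It yields
$\xi\in Y_{K_t}$ belonging to all these $Y_{D_{e,n}}$. By \eqref{into} and
\eqref{null},
\[
\xi\in\bigcap_{e\in[t]^2}g(X_e)
=g\Bigl(\bigcap_{e\in[t]^2}X_e\Bigr)=g(\emptyset)=\emptyset,
\]
which is absurd. This proves the claim and the lemma.
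\end{proof}

\begin{remark}\label{credit}
(1) The outline of \ref{ml} is that of \cite[Main Lemma 1.1]{Sh}: let the
points realize all countable patterns, generate the ideal from relations
with countable support, and find a point common to finitely many lifts
whose meet should be zero. Relations given by a system of triples, as in
\eqref{null}, are mentioned in \cite[Remark 1.2(2)]{Sh} in connection with
a consistency result. The simplification here is that one fixed system,
the triangles on $\omega_3$, works in ZFC, so no diagonalization is needed.

(2) The order $P$ is an instance of forcing with finite structures, studied
by Golshani \cite{Go1} and Kostana \cite{Ko}, where the $\Delta$-system
argument for the c.c.c.\ also appears. Golshani \cite{Go2} uses the fact
that triangle-free graphs can be amalgamated two but not three at a time
to show that $P$ is not equivalent to Cohen forcing for
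$\lambda\ge\aleph_2$. Claim~\ref{generic} is the familiar
Rasiowa--Sikorski construction, started from a graph that may lie outside
$P$.

(3) Claim~\ref{nolift} never uses that $g$ preserves unions or
complements. So there is not even a lower density for $(\B,I)$.
\end{remark}

The next fact is a case of Kuratowski's free set theorem \cite{Ku}; we
include its usual proof.

\begin{proposition}\label{free}
Clause {\rm(b)} of \ref{ml} holds for $\lambda=\aleph_3$.
\end{proposition}

\begin{proof}
Choose, in this order,
\begin{align*}
\gamma&\in\omega_3\setminus\Bigl(\omega_2\cup
   \bigcup\{A_e:e\in[\omega_2]^2\}\Bigr),\\
\beta&\in\omega_2\setminus\Bigl(\omega_1\cup
   \bigcup\{A_{\{\delta,\gamma\}}:\delta<\omega_1\}\Bigr),\\
\alpha&\in\omega_1\setminus A_{\{\beta,\gamma\}}.
\end{align*}
This is possible because the removed sets have cardinality at most
$\aleph_2$, $\aleph_1$ and $\aleph_0$ respectively. Then
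$\alpha<\beta<\gamma$, and $\gamma\notin A_{\{\alpha,\beta\}}$,
$\beta\notin A_{\{\alpha,\gamma\}}$, $\alpha\notin A_{\{\beta,\gamma\}}$.
Take $t=\{\alpha,\beta,\gamma\}$.
\end{proof}

\begin{conclusion}
Theorem \ref{main} follows.
\end{conclusion}

\begin{proof}
By Hausdorff's formula, the number of countable graphs in $\omega_3$ is
$\aleph_3^{\aleph_0}=\aleph_3\cdot2^{\aleph_0}\le(2^{\aleph_0})^{++}=\mu$.
List them, allowing repetitions, as $\langle G_\xi:\xi<\mu\rangle$. This
gives clause (a) of \ref{ml} for $\lambda=\aleph_3$, and \ref{free} gives
clause (b).
\end{proof}

\section{Bringing $\mu$ down to $\aleph_2^{\aleph_0}$}

To lower $\mu$ we only need a shorter list in clause (a). It comes from
the standard argument for the Engelking--Kar\l owicz theorem \cite{EK},
a theorem also used in \cite{Sh}.

\begin{theorem}\label{small}
The conclusion of Theorem \ref{main} holds for every cardinal
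$\mu\ge2^{\aleph_0}$ with $2^\mu\ge\aleph_3$. In particular, it holds for
$\mu=\aleph_2^{\aleph_0}$.
\end{theorem}

\begin{proof}
By \ref{ml} and \ref{free} it suffices to verify (a) for
$\lambda=\aleph_3$. Let $\nu=\min\{\mu,\aleph_2\}$. Then
$2^\nu\ge\aleph_3$, so we can fix pairwise distinct sets
$S_e\subseteq\nu$ for $e\in[\omega_3]^2$. For countable $u\subseteq\nu$
and countable $F\subseteq\mathcal P(u)$, let $G_{u,F}$ be the graph with
vertex set $\omega_3$ and edge set $\{e:S_e\cap u\in F\}$. There are at
most $\nu^{\aleph_0}=\nu\cdot2^{\aleph_0}\le\mu$ such graphs; list them,
allowing repetitions, as $\langle G_\xi:\xi<\mu\rangle$.

Given a countable graph $H$ in $\omega_3$, choose a countable
$u\subseteq\nu$ such that the sets $S_e\cap u$ for $e\in[V(H)]^2$ are
pairwise distinct. With $F=\{S_e\cap u:e\in E(H)\}$ we have
$H\le G_{u,F}$.
\end{proof}

\begin{remark}
Under CH, Theorem \ref{small} covers every $\mu$ that carries an example.
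If $2^\mu\ge\aleph_3$, then $\mu\ge\aleph_1=2^{\aleph_0}$ and the theorem
applies. If $2^\mu\le\aleph_2$, then $|\B/I|\le\aleph_2$, and Mokobodzki's
theorem provides a lifting.
\end{remark}

\end{document}
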